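\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\He}{\mathcal{H}}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\cx}{cx}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}

\begin{document}

\title[Complexity of Specht modules]{Domino tableaux and the complexity of Specht modules at $q=-1$}
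\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A conjecture of the Georgia VIGRE algebra group predicts that the complexity of a Specht module is less than the weight of its block only if its Young diagram is made of $p\times p$ squares. We disprove the analogue of this conjecture for the complex Iwahori--Hecke algebras of the symmetric groups at $q=-1$. We show that a block of positive even weight contains a Specht module whose complexity is less than the weight if and only if it is not a Rouquier block. We also show that the complexity can fall short of the weight by more than one. The proofs use a spectral sequence that starts from a representation of a smaller symmetric group, determined by the $2$-quotient.
\end{abstract}

\maketitle

\section{Introduction}

The complexity of a module measures the growth of its minimal projective resolution. For a module in a $p$-block of a symmetric group it is at most the weight of the block, and it is a long-standing problem to decide which Specht modules attain this bound.

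Say that a non-empty partition is \emph{$p\times p$} if all its row lengths and all its column lengths are divisible by $p$. The VIGRE algebra group at the University of Georgia conjectured that, in odd characteristic $p$, the bound is attained exactly when the partition is not $p\times p$; see \cite{Hemmer}. Hemmer \cite{Hemmer} proved that it is not attained for $p\times p$ partitions, and Lim \cite{Lim,LimHook} computed the complexity for several families, including the hooks. The same problem arises for the complex Iwahori--Hecke algebra at a primitive $e$th root of unity, with $e$ in place of $p$. For these algebras Nakano and Xiang \cite{NX}, building on \cite{BEM}, developed a theory of support varieties and applied it to permutation modules, Young modules and some classes of Specht modules.

Our main results, Theorems~\ref{thm:blocks} and~\ref{thm:rowcol}, show that the Hecke algebra version of the conjecture is false when $e=2$. It would confine the exceptional Specht modules to blocks with empty core, whereas there are infinitely many for every core. To our knowledge no counterexample was previously known. We do not settle the original conjecture on symmetric groups, or its analogue for $e\ge3$.

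\subsection{Complexity and weight}
Throughout, $q=-1$ and $\He_n$ is the $\C$-algebra with generators $T_1,\ldots,T_{n-1}$, subject to the braid relations and to $(T_i-q)(T_i+1)=0$. Modules are finite-dimensional left modules. The \emph{complexity} $\cx X$ of a module $X$ is the least integer $d\ge0$ such that the $j$th term of its minimal projective resolution has dimension $O(j^{d-1})$.

We write $S^\lambda$ for the Specht module defined by the Murphy basis, as in \cite[Chapter 3]{Mathas}. (The other usual convention differs by conjugating $\lambda$ and twisting by an automorphism. This does not affect our theorems.) We refer to \cite[\S2.7]{JK} for cores, quotients and the abacus. The $2$-core of a partition $\lambda$ of $n$ is a staircase $\kappa=(k,k-1,\ldots,1)$, where $k\ge 0$, and the \emph{weight} of $\lambda$ is $w=(n-|\kappa|)/2$. Two Specht modules for $\He_n$ lie in the same block if and only if their $2$-cores agree \cite[Chapter 5]{Mathas}. The block is a \emph{Rouquier block} if $k\ge w-1$.

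\begin{theorem}\label{thm:blocks}
Consider a block of $\He_n$ of weight $w\ge1$.
\begin{enumerate}
\item[(i)] If it is a Rouquier block, then all its Specht modules have complexity~$w$.
\item[(ii)] If it is not a Rouquier block and $w$ is even, then it contains a Specht module $S^\lambda$ of complexity $w-1$. When $w\ge4$, we may choose $\lambda$ so that it is not $2\times2$.
\end{enumerate}
\end{theorem}

To describe the partitions in (ii) we need one more definition.

\begin{definition}
Let $\lambda$ have $2$-core $\kappa$ and weight $w$. A \emph{domino tableau} of shape $\lambda$ is a chain of partitions $\kappa=\mu^0\subset\mu^1\subset\cdots\subset\mu^w=\lambda$ in which each $\mu^i/\mu^{i-1}$ is a horizontal or vertical domino. It \emph{has a square} if $\mu^{i+1}/\mu^{i-1}$ is a $2\times2$ square for some $i$.
\end{definition}

\begin{theorem}\label{thm:rowcol}
Let $r,s\ge1$, and suppose that the $2$-quotient of $\lambda$ consists of $(r)$ and $(1^s)$, in either order. Let $w=r+s$. Then
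\[
\cx S^\lambda=\begin{cases}
w-1&\text{if $r=s$ and some domino tableau of shape $\lambda$ has a square,}\\
w&\text{otherwise.}
\end{cases}
\]
\end{theorem}

\begin{example}
The partition $(3,3,2)$ has empty $2$-core, and its $2$-quotient consists of $(2)$ and $(1,1)$. Its six domino tableaux are shown below, with the $i$th domino labelled $i$.
\[
\begin{smallmatrix}1&1&3\\2&2&3\\4&4\end{smallmatrix}\qquad
\begin{smallmatrix}1&1&4\\2&2&4\\3&3\end{smallmatrix}\qquad
\begin{smallmatrix}1&2&2\\1&3&3\\4&4\end{smallmatrix}\qquad
\begin{smallmatrix}1&1&4\\2&3&4\\2&3\end{smallmatrix}\qquad
\begin{smallmatrix}1&2&3\\1&2&3\\4&4\end{smallmatrix}\qquad
\begin{smallmatrix}1&2&4\\1&2&4\\3&3\end{smallmatrix}
\]
The first has a square. Hence $S^{(3,3,2)}$ has complexity $3$, although it has weight~$4$ and $(3,3,2)$ is not $2\times2$.
\end{example}

\subsection{Some special cases}
In weight $4$, Theorem~\ref{thm:rowcol} also gives complexity $3$ for $(4,2,1,1)$, $(3,3,3)$ and $(4,3,3,1)$. For each $r\ge1$ it shows that
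\[ \cx S^{(2r,2,1^{2r-2})}=2r-1, \]
while the weight is $2r$. Only the first member of this family is $2\times2$.

The case $\lambda=(4,4,3,2)$ has a consequence for the $2\times2$ partitions themselves.

\begin{theorem}\label{thm:square}
The Specht module $S^{(4,4,4,4)}$ has weight $8$ and complexity at most $6$.
\end{theorem}

\subsection{Outline of the paper}
In \S\ref{sec:clifford} we express complexity as the dimension of a variety, defined by the failure of a square-zero operator to be exact. In \S\ref{sec:filtration} we bound the homology of this operator on a Specht module by counting domino tableaux. The main step is in \S\ref{sec:ss}, where we construct a spectral sequence converging to this homology and identify its second page using a theorem of Farahat. For the partitions in Theorem~\ref{thm:rowcol}, the action of $S_w$ then determines the relevant differential up to a scalar. We prove Theorems~\ref{thm:blocks} and~\ref{thm:rowcol} in \S\ref{sec:proof}, and Theorem~\ref{thm:square} in \S\ref{sec:application}.

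\section{Complexity by Clifford algebras}\label{sec:clifford}

The construction in this section is a form of the rank variety of Erdmann and Holloway \cite{EH}. We prove the properties that we need.

Let $0\le m\le n/2$, let $c=n-2m$, and put
\[ u_i=1+T_{c+2i-1}\qquad(1\le i\le m). \]
These elements generate a parabolic subalgebra
\[ P_m=\C[u_1,\ldots,u_m]/(u_1^2,\ldots,u_m^2) \]
of $\He_n$. For $I\subseteq\{1,\ldots,m\}$, let $P(I)$ be the $P_m$-module $P_m/(u_j:j\notin I)$. Thus $P(\varnothing)=\C$ is the trivial module.

Let $\Cl$ be the algebra generated by $\gamma_1,\ldots,\gamma_m$, subject to $\gamma_i\gamma_j=-\gamma_j\gamma_i$ for $i\ne j$. It is free of rank $2^m$ over the central subalgebra $R=\C[\gamma_1^2,\ldots,\gamma_m^2]$. For $a\in\C^m$, let $\Cl(a)$ be the Clifford algebra obtained by setting $\gamma_i^2=a_i$.

\begin{definition}
Let $X$ be a $P_m$-module. The operator $D=\sum_i u_i\otimes\gamma_i$ on $X\otimes\Cl(a)$ has square zero. We define
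\[ H_a(X)=\ker D/\im D,\qquad V_m(X)=\{a\in\C^m:H_a(X)\ne0\}. \]
\end{definition}

A short exact sequence of modules gives an exact triangle in $H_a$. Hence $\dim H_a(X)$ is at most the sum of the corresponding dimensions for the factors in any filtration of $X$. In particular, $V_m(X)$ lies in the union of the varieties of these factors.

\begin{lemma}\label{lemma:basic}
Let $X$ be a non-zero $\He_n$-module.
\begin{enumerate}
\item[(i)] The set $V_m(X)$ is a closed cone, whose dimension is the complexity of $X$ as a $P_m$-module.
\item[(ii)] The set $V_m(X)$ is unchanged if the generators $T_{c+2i-1}$ are replaced by any $m$ distinct commuting generators $T_j$, in any order.
\item[(iii)] We have $(a,0)\in V_m(X)$ if and only if $a\in V_{m-1}(X)$.
\item[(iv)] If $a\in(\C^\times)^m$ and $I\ne\varnothing$, then $H_a(P(I))=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Tensoring the periodic resolutions of $\C$ over the algebras $\C[u_i]/(u_i^2)$ shows that the homology of $(X\otimes\Cl,D)$ is $\Ext^*_{P_m}(\C,X)$. This is a finitely generated graded $R$-module, so its rate of growth is the dimension of its support. Since $P_m$ is a complete intersection, $\Ext^*_{P_m}(\C,X)$ and $\Ext^*_{P_m}(X,\C)$ have the same rate of growth \cite{AB}. The latter rate is the complexity.

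To identify the support, localize $X\otimes\Cl$ at $a$, and factor out the elements of the regular sequence $x_i=\gamma_i^2-a_i$ in turn. If $F$ is the differential module reached before the $i$th step, then $F/x_iF$ is acyclic if and only if $x_i$ is bijective on the homology of $F$. By Nakayama's lemma, this holds if and only if $F$ is acyclic. Thus the support is $V_m(X)$.

(ii) Conjugation by $T_jT_{j+1}$ sends $T_j$ to $T_{j+1}$, and fixes $T_l$ for $l\le j-2$ and $l\ge j+3$. Hence any two increasing lists of $m$ commuting generators are conjugate. To change the order, put $j=c+2i$ and
\[ \beta_i=T_jT_{j-1}T_{j+1}T_j\qquad(1\le i<m). \]
Writing $s_i$ for the transposition $(i,i+1)$, the braid relations give
\begin{equation}\label{eq:beta}
\beta_iu_l=u_{s_i(l)}\beta_i\qquad(1\le l\le m).
\end{equation}

(iii) Filter $\Cl(a,0)$ by the ideal generated by $\gamma_m$. In the resulting exact triangle, the connecting map is the action of $u_m$ on $H_a(X)$. This map is nilpotent, so it is bijective if and only if $H_a(X)=0$.

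(iv) Choose $i\in I$. Let $h$ be the operator on $P(I)$ that deletes $u_i$ from each monomial containing it, and kills the other monomials. Then $hu_i+u_ih=1$, and $h$ commutes with $u_j$ for $j\ne i$. Therefore $h\otimes\gamma_i^{-1}$ is a contracting homotopy.
\end{proof}

\begin{proposition}\label{prop:cx}
If $m=\lfloor n/2\rfloor$, then $\cx X=\dim V_m(X)$ for every non-zero $\He_n$-module $X$.
\end{proposition}

\begin{proof}
By a theorem of Du \cite{Du} (see also \cite{Linckelmann}), $X$ is a direct summand of $\He_n\otimes_{P_m}X$. Since $\He_n$ is free over $P_m$ on both sides, restriction and induction preserve projective resolutions. Thus $X$ has the same complexity over $\He_n$ as over $P_m$, and Lemma~\ref{lemma:basic}(i) applies.
\end{proof}

\section{A filtration by dominoes}\label{sec:filtration}

In \S\S\ref{sec:filtration}--\ref{sec:proof}, $\lambda$ is a partition of $n$ with $2$-core $\kappa$ and weight $w$. Let $N_v$ be the number of its domino tableaux with exactly $v$ vertical dominoes, and let $N=\sum_vN_v$.

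The module $S^\kappa$ is simple and projective, and is alone in its block. We may therefore fix an idempotent $\eps\in\He_{|\kappa|}$ that has rank one on $S^\kappa$ and kills the other Specht modules. It commutes with $P_w$ and with $\beta_1,\ldots,\beta_{w-1}$.

The Murphy basis $\{m_t\}$ of $S^\lambda$ is indexed by the standard $\lambda$-tableaux. By \cite[Chapter 3]{Mathas}, we have
\begin{equation}\label{eq:murphy}
T_jm_t=\begin{cases}
qm_t&\text{if $j$ and $j+1$ share a row of $t$,}\\
-m_t+\sum_{t'\rhd t}b_{t'}m_{t'}&\text{if $j$ and $j+1$ share a column of $t$,}\\
m_{s_jt}&\text{if $s_jt$ is standard and $t\rhd s_jt$,}\\
qm_{s_jt}+(q-1)m_t&\text{if $s_jt$ is standard and $s_jt\rhd t$,}
\end{cases}
\end{equation}
where $\rhd$ is the dominance order and the $b_{t'}$ are scalars. These formulae are specialized from the case in which $q$ is an indeterminate.

Let $0\le m\le n/2$ and $c=n-2m$. The \emph{chain} of $t$ is $(\mu^0,\ldots,\mu^m)$, where $\mu^i$ is the shape filled by the entries $1,\ldots,c+2i$. Its $i$th \emph{step} $\mu^i/\mu^{i-1}$ is a horizontal domino, a vertical domino, or disconnected. Choose a total order on chains that refines componentwise dominance. By \eqref{eq:murphy}, this order filters $S^\lambda$ as a module for $\He_c\otimes P_m$, with one factor for each chain.

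\begin{lemma}\label{lemma:factors}
Let $Q$ be the factor belonging to a chain, and let $I$ be the set of its disconnected steps. As a $P_m$-module, $Q$ is a direct sum of copies of $P(I)$. If $I=\varnothing$, then $Q\cong S^{\mu^0}$ as an $\He_c$-module.
\end{lemma}

\begin{proof}
If step $i$ is horizontal, then $u_iQ=0$ by \eqref{eq:murphy}. If it is vertical, then $T_{c+2i-1}$ is triangular on $Q$, with all diagonal entries $-1$. For indeterminate~$q$ this operator is diagonalizable, and so it equals $-1$. Thus again $u_iQ=0$.

Now take $t$ such that, in every disconnected step, the smaller entry is in the higher row. By the last two cases of \eqref{eq:murphy}, $m_t$ generates a copy of $P(I)$, and $Q$ is the direct sum of these copies. The final assertion follows by iterating the branching rule \cite[\S6.1]{Mathas}.
\end{proof}

\begin{corollary}\label{cor:reduce}
For $w\le m\le n/2$, we have $\cx S^\lambda=\dim V_m(S^\lambda)\le w$. A point $a\in(\C^\times)^w$ lies in $V_w(S^\lambda)$ if and only if $H_a(\eps S^\lambda)\ne0$.
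\end{corollary}

\begin{proof}
If $m>w$, then every chain has a disconnected step. By Lemmas~\ref{lemma:basic}(iv) and~\ref{lemma:factors}, $V_m(S^\lambda)$ lies in the union of the coordinate hyperplanes. Parts (ii) and (iii) of Lemma~\ref{lemma:basic} now give $\dim V_m(S^\lambda)=\dim V_{m-1}(S^\lambda)$. The first assertion follows from Proposition~\ref{prop:cx}.

If $m=w$, the chains with no disconnected step are the domino tableaux. Hence, for $a\in(\C^\times)^w$, every composition factor of the $\He_{|\kappa|}$-module $H_a(S^\lambda)$ is $S^\kappa$. Such a module is zero if and only if it is killed by $\eps$.
\end{proof}

The filtration also gives $\dim H_a(\eps S^\lambda)\le2^wN$ for $a\in(\C^\times)^w$. We shall use the following improvement to show that a differential is non-zero.

\begin{lemma}\label{lemma:square}
If some domino tableau of shape $\lambda$ has a square, and $a=(1,\ldots,1)$, then $\dim H_a(\eps S^\lambda)\le2^w(N-2)$.
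\end{lemma}

\begin{proof}
Let the square be $\mu^{i+1}/\mu^{i-1}$. It can be divided into two horizontal dominoes or into two vertical dominoes. Order the chains first by their terms other than the $i$th, and then by the $i$th term. The two tableaux just described are then consecutive, and together give a subquotient $Q$ of $S^\lambda$ on which $T_j$ also acts, where $j=|\kappa|+2i$.

By \eqref{eq:murphy}, $Q=A\oplus T_jA$, where $A$ corresponds to the horizontal division. Let $T$ be $T_{j-1}$ or $T_{j+1}$. For $x\in A$ we have $Tx=-x$ and $TT_jx=-T_jx+x'$, for some $x'\in A$. The braid relation $TT_jTx=T_jTT_jx$ reads
\[ T_jx-x'=2T_jx+x+T_jx', \]
so $x'=-x$. Hence $u_i$ and $u_{i+1}$ agree on $Q$, and have kernel and image $A$. The other $u_l$ kill $Q$, by the argument in Lemma~\ref{lemma:factors}.

It follows that $D=u_i\otimes(\gamma_i+\gamma_{i+1})$ on $Q\otimes\Cl(a)$. Since $(\gamma_i+\gamma_{i+1})^2=2$, we get $H_a(Q)=0$. Each of the other $N-2$ domino tableaux contributes at most $2^w$.
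\end{proof}

\section{A spectral sequence}\label{sec:ss}

In this section $m=w\ge1$ and $c=|\kappa|$. We resolve $S^\lambda$ by summands of permutation modules, and keep only their trivial summands over $P_w$. This is an analogue of the Brauer quotient \cite{Broue}. The complex $\K$ used below is modelled on the resolution of a Frobenius twist; for the relation between Frobenius twists and quotients of partitions, compare Cha{\l}upnik \cite{Chalupnik}.

\subsection{Permutation modules}
For a composition $\mu$ of $n$, the permutation module $M^\mu$ has as a basis the words of content $\mu$. If a word $\omega$ has letters $b,b'$ in positions $j,j+1$, then
\[
T_j\omega=\begin{cases}q\omega&\text{if $b=b'$,}\\ s_j\omega&\text{if $b<b'$,}\\ q\,s_j\omega+(q-1)\omega&\text{if $b>b'$.}\end{cases}
\]
Thus $M^\mu$ restricts to $P_w$ as a direct sum of modules $P(I)$. The trivial summands in this decomposition are spanned by the \emph{doubled} words, that is, those with equal letters in positions $c+2i-1$ and $c+2i$ for all $i$.

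Let $\Y$ be the category of direct summands of direct sums of the $M^\mu$. For $Y\in\Y$, the Krull--Schmidt theorem shows that $\eps Y$ is also a direct sum of modules $P(I)$. Taking socles and radicals over $P_w$, we define an additive functor $B$ on $\Y$ by
\[ B(Y)=\soc(\eps Y)\big/\bigl(\soc(\eps Y)\cap\rad(\eps Y)\bigr). \]
Inspection of each $P(I)$ shows that
\begin{equation}\label{eq:socrad}
\soc(\eps Y)\cap\rad(\eps Y)=\Bigl\{\sum_iu_iz_i: z_i\in\eps Y,\ u_jz_i=0\text{ for all }j\ne i\Bigr\}.
\end{equation}

In the next lemma $h_\mu$, $s_\kappa$ and $p_{2\alpha}$ denote complete, Schur and power-sum symmetric functions, and $2\alpha=(2\alpha_1,2\alpha_2,\ldots)$.

\begin{lemma}\label{lemma:perm}
The $\beta_i$ induce an action of $S_w$ on $B(Y)$, natural in $Y\in\Y$. The trace on $B(M^\mu)$ of a permutation of cycle type $\alpha$ is $\langle h_\mu,s_\kappa p_{2\alpha}\rangle$.
\end{lemma}

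\begin{proof}
By \eqref{eq:beta}, each $\beta_i$ acts naturally on $B(Y)$. To compute its action on $B(M^\mu)$, we apply it to a doubled word and discard the words that are not doubled. It suffices to consider $\beta=T_2T_1T_3T_2$ acting on words of length four. The result is
\[ 1111\mapsto q^4\,1111,\qquad 1122\mapsto2211,\qquad 2211\mapsto q^4\,1122+q(q-1)^2(q+1)\,2211. \]
Since $q=-1$, the element $\beta_i$ simply exchanges the $i$th and $(i+1)$th pairs of letters. So the Coxeter relations hold on $B(M^\mu)$, and hence on every $B(Y)$.

The first $c$ letters of a doubled word are unrestricted. If $\rho$ is a composition of $c$, then the Specht filtration of $M^\rho$ \cite[Chapter 4]{Mathas} shows that $\dim\eps M^\rho$ is the coefficient of $x^\rho$ in $s_\kappa$. The required trace is therefore the coefficient of $x^\mu$ in $s_\kappa p_{2\alpha}$.
\end{proof}

\subsection{Resolving a Specht module}
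We recall some facts from \cite[Chapter 4]{Mathas}. Let $M=\bigoplus_\mu M^\mu$, where $\mu$ runs over the compositions of $n$ into $n$ non-negative parts. The $q$-Schur algebra $\End_{\He_n}(M)$ is quasi-hereditary. Its projective right modules are the $\Hom_{\He_n}(M,Y)$ with $Y\in\Y$, and $\Hom_{\He_n}(M,M^\mu)$ has formal character $h_\mu$.

The Weyl module $W^\lambda$ is a submodule of $\Hom_{\He_n}(M,S^\lambda)$, with formal character $s_\lambda$. Evaluation at the standard generator of $M^\mu$ identifies its $\mu$-weight space with a subspace of $S^\lambda$. This subspace has one basis element $\sum_tm_t$ for each semistandard $\lambda$-tableau of type $\mu$. The sum is over the standard tableaux that become the given tableau when their first $\mu_1$ entries are replaced by $1$, their next $\mu_2$ entries by $2$, and so on.

Choose a finite projective resolution $\Hom_{\He_n}(M,Y_\bullet)$ of $W^\lambda$. Its $(1^n)$-weight space is an exact sequence
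\begin{equation}\label{eq:resolution}
0\longrightarrow Y_l\xrightarrow{\ \partial\ }\cdots\xrightarrow{\ \partial\ }Y_0\longrightarrow S^\lambda\longrightarrow0
\end{equation}
with each $Y_v\in\Y$. Let $L_v$ be the homology in degree $v$ of the complex of $S_w$-modules $B(Y_\bullet)$.

To identify these modules we use the following case of a theorem of Farahat \cite[Section 4]{Farahat}. A character-theoretic proof is in \cite[Theorem 3.3]{EPW}.

\begin{theorem}[Farahat]\label{thm:farahat}
Let $(\sigma,\tau)$ be the $2$-quotient of $\lambda$, and let
\[ \psi=\Ind_{S_{|\sigma|}\times S_{|\tau|}}^{S_w}(\chi^\sigma\times\chi^\tau). \]
Then $\langle s_\lambda,s_\kappa p_{2\alpha}\rangle=\pm\psi(\alpha)$ for every cycle type $\alpha$ in $S_w$, where the sign is independent of $\alpha$.
\end{theorem}

A domino tableau corresponds on the abacus to a shuffle of standard tableaux of shapes $\sigma$ and $\tau$. Hence $\psi(1)=N$.

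\begin{proposition}\label{prop:L}
We have $\dim L_v=N_v$ for all $v$, and $\bigoplus_vL_v$ affords the character $\psi$.
\end{proposition}

\begin{proof}
We first show that $\dim L_v\le N_v$. For $J\subseteq\{1,\ldots,w\}$, let $\mu(J)$ be the composition whose Young subgroup is generated by the $s_{c+2j-1}$ with $j\in J$. Let $Z$ be a submodule of $\Hom_{\He_n}(M,X)$, for some $X$. Its $\mu(J)$-weight space is an $\He_c$-submodule of $X$, killed by $u_j$ for all $j\in J$. Let $Z_J$ be the image of $\eps$ on this weight space. For $j\notin J$ there is a complex
\[ Z_{J\cup\{j\}}\hookrightarrow Z_J\xrightarrow{\ u_j\ }Z_{J\cup\{j\}}, \]
which we place in degrees $2,1,0$. The maps for different $j$ commute. We therefore obtain a $w$-fold complex, whose term at $(d_1,\ldots,d_w)\in\{0,1,2\}^w$ is $Z_J$ with $J=\{j:d_j\ne1\}$. Let $\K(Z)$ be its total complex. Its terms are cut out by idempotents of the $q$-Schur algebra, and its maps are given by elements of that algebra. Thus $\K$ is an exact functor.

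Suppose that $Z=\Hom_{\He_n}(M,Y)$ with $Y\in\Y$. Then $Z_J$ is the full annihilator in $\eps Y$ of the $u_j$ with $j\in J$. A summand $P(I)$ of $\eps Y$ contributes to $\K(Z)$ the tensor product of the complexes
\begin{align}
&\C u_j\hookrightarrow\C[u_j]/(u_j^2)\xrightarrow{\ u_j\ }\C u_j&&\text{for $j\in I$,}\label{eq:free}\\
&\C\xrightarrow{\ 1\ }\C\xrightarrow{\ 0\ }\C&&\text{for $j\notin I$.}\label{eq:triv}
\end{align}
The first is exact, and the second has homology only in degree $0$. By \eqref{eq:socrad}, the homology of $\K(Z)$ is $B(Y)$, in degree $0$. Applying $\K$ to the projective resolution of $W^\lambda$ now gives
\[ L_v\cong H_v\bigl(\K(W^\lambda)\bigr). \]

All the tableaux in a semistandard basis element of weight $\mu(J)$ have the same chain. Hence the filtration of \S\ref{sec:filtration} induces a filtration of $\K(W^\lambda)$. By Lemma~\ref{lemma:factors} and the description of this basis, each factor is a direct sum of tensor products, having one tensor factor for each step. A disconnected step gives \eqref{eq:free}, and a horizontal step gives \eqref{eq:triv}. A vertical step gives $0\to\C\to0$, because its entries cannot be equal in a semistandard tableau.

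Thus only the domino tableaux contribute homology. Since $\eps$ has rank one on $S^\kappa$, a tableau with $v$ vertical dominoes contributes one dimension, in degree $v$. This proves that $\dim L_v\le N_v$.

The $q$-Schur algebra has finite global dimension, so virtual projective modules are determined by their formal characters. Writing $s_\lambda=\sum_\mu b_\mu h_\mu$, we deduce that
\[ \sum_v(-1)^v[Y_v]=\sum_\mu b_\mu[M^\mu] \]
in the split Grothendieck group of $\Y$. By Lemma~\ref{lemma:perm} and Theorem~\ref{thm:farahat}, the virtual module $\sum_v(-1)^v[L_v]$ has character $\pm\psi$. Therefore
\[ N=\Bigl|\sum_v(-1)^v\dim L_v\Bigr|\le\sum_v\dim L_v\le\sum_vN_v=N. \]
Equality holds throughout. In particular the non-zero $L_v$ lie in degrees of one parity, and both assertions follow.
\end{proof}

\subsection{The second differential}

\begin{proposition}\label{prop:ss}
For each $a\in(\C^\times)^w$ there is a finite spectral sequence, with differentials $d^j\colon E^j_v\to E^j_{v-j}$, that converges to $H_a(\eps S^\lambda)$ and satisfies
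\[ E^2_v=L_v\otimes\Cl(a),\qquad d^2=\sum_{i=1}^wy_i\otimes\gamma_i^{-1}. \]
The linear maps $y_i\colon L_v\to L_{v-2}$ are independent of $a$, and $gy_i=y_{g(i)}g$ for all $g\in S_w$.
\end{proposition}

\begin{proof}
Give $\bigoplus_v\eps Y_v\otimes\Cl(a)$ the differential $\partial+(-1)^vD$. Since \eqref{eq:resolution} is a finite exact sequence, the homology is $H_a(\eps S^\lambda)$. We take the spectral sequence of the filtration by $v$, for which $E^1_v=H_a(\eps Y_v)$. By Lemma~\ref{lemma:basic}(iv), the inclusion of the socle induces a natural isomorphism
\[ B(Y_v)\otimes\Cl(a)\cong H_a(\eps Y_v). \]
Its inverse is induced by the projection $\pi$ onto the trivial summands, in a fixed decomposition of $\eps Y_v$. Hence $d^1=B(\partial)\otimes1$, and $E^2$ is as stated.

Represent an element of $L_v$ by $x\in\soc(\eps Y_v)$. By \eqref{eq:socrad}, we may write $\partial x=\sum_iu_iz_i$, with $u_jz_i=0$ for $j\ne i$. For $\xi\in\Cl(a)$ we then have
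\[ \partial x\otimes\xi=D\Bigl(\sum_iz_i\otimes\gamma_i^{-1}\xi\Bigr). \]
So, up to a sign depending only on $v$, the element $d^2(x\otimes\xi)$ is represented by $\sum_i\pi(\partial z_i)\otimes\gamma_i^{-1}\xi$. The $\gamma_i^{-1}$ are linearly independent. Taking $\xi=1$, we see that each $\pi(\partial z_i)$ is a cycle, whose class in $L_{v-2}$ depends only on the class of $x$, and does so linearly. This defines $y_i$. The $z_i$ were chosen without reference to~$a$.

Finally, take $a=(1,\ldots,1)$ and let $S_w$ act on $\Cl(a)$ by permuting the generators. By \eqref{eq:beta}, $\beta_j\otimes s_j$ commutes with $D$ and with $\partial$, and hence with~$d^2$. Comparing coefficients of the $\gamma_i^{-1}$ gives $s_jy_i=y_{s_j(i)}s_j$.
\end{proof}

\begin{corollary}\label{cor:full}
Suppose that exactly one of the $N_v$ is non-zero, or that exactly two are non-zero and they are unequal. Then $\cx S^\lambda=w$.
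\end{corollary}

\begin{proof}
In the first case $E^2=E^\infty$. In the second, each differential reduces the dimensions of the two non-zero terms by the same amount. In both cases $E^\infty\ne0$ for every $a\in(\C^\times)^w$, and Corollary~\ref{cor:reduce} applies.
\end{proof}

\section{Proof of Theorems~\ref{thm:blocks} and~\ref{thm:rowcol}}\label{sec:proof}

Let $U=\C^w/\langle(1,\ldots,1)\rangle$ be the reflection representation of $S_w$, and let $e_1,\ldots,e_w\in U$ be the images of the standard basis vectors. The exterior power $\Lambda^jU$ affords $\chi^{(w-j,1^j)}$.

\begin{lemma}\label{lemma:lefschetz}
Let $w=2r$ and $a\in(\C^\times)^w$. The map
\[ \delta=\sum_{i=1}^w(e_i\wedge{-})\otimes\gamma_i^{-1}\colon\ \Lambda^{r-1}U\otimes\Cl(a)\longrightarrow\Lambda^rU\otimes\Cl(a) \]
is an isomorphism if and only if $a_1+\cdots+a_w\ne0$.
\end{lemma}

\begin{proof}
Identify $U^*$ with the hyperplane $\sum_i\xi_i=0$ in $\C^w$. The tensor $\sum_ie_i\otimes\gamma_i^{-1}$ corresponds to the injective map $U^*\to\Cl(a)$ given by $\xi\mapsto\sum_i\xi_i\gamma_i^{-1}$. The square of this element is $\sum_i\xi_i^2/a_i$. With respect to this quadratic form on $\C^w$, the line orthogonal to $U^*$ is spanned by $a$. So the form on $U^*$ is non-degenerate if $\sum_ia_i\ne0$, and otherwise has a one-dimensional radical.

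Choose an orthogonal basis of $U^*$. Let $c_1,\ldots,c_{2r-1}$ be its image in $\Cl(a)$, and let $f_1,\ldots,f_{2r-1}$ be the dual basis of $U$. The $c_j$ anticommute. Hence the operators $F_j=(f_j\wedge{-})\otimes c_j$ commute and have square zero, and $\delta=\sum_jF_j$.

Suppose that $\sum_ia_i\ne0$. Then every $c_j$ is invertible, and so
\[ \Lambda^dU\otimes\Cl(a)=\bigoplus_{|I|=d}\Bigl(\prod_{j\in I}F_j\Bigr)\bigl(1\otimes\Cl(a)\bigr). \]
In these coordinates $\delta=A\otimes1$, where $A$ is the square inclusion matrix from the $(r-1)$-subsets to the $r$-subsets of a $(2r-1)$-set. Let $A_0$ be the inclusion matrix from the $(r-2)$-subsets to the $(r-1)$-subsets. Comparing entries gives $A^{\mathsf T}A=A_0A_0^{\mathsf T}+1$, which is positive definite. Thus $\delta$ is an isomorphism.

Suppose that $\sum_ia_i=0$. We may assume that $c_{2r-1}^2=0$. The non-zero subspace $C=c_{2r-1}\Cl(a)$ is stable under every $c_j$, and is killed by $c_{2r-1}$. Let $U'=\langle f_1,\ldots,f_{2r-2}\rangle$. Then $\delta$ maps $\Lambda^{r-1}U'\otimes C$ into $\Lambda^rU'\otimes C$. Since $\binom{2r-2}{r-1}>\binom{2r-2}{r}$, it is not injective.
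\end{proof}

We also need an observation about the abacus. Adding a domino moves a bead from some position $x$ to $x+2$, and the domino is vertical exactly when $x+1$ is occupied. Consider two consecutive moves on different runners, starting at $x$ and $y$. If $|x-y|=1$, then together they add a $2\times2$ square, and exchanging their order changes the number of vertical dominoes by $2$. Otherwise exchanging their order leaves this number unchanged.

\begin{proof}[Proof of Theorem~\ref{thm:rowcol}]
By Proposition~\ref{prop:L} and Young's rule,
\[ \bigoplus_vL_v\cong\Lambda^{s-1}U\oplus\Lambda^sU. \]
The two summands are irreducible, so at most two of the $L_v$ are non-zero. If $r\ne s$, then the summands have different dimensions, and Corollary~\ref{cor:full} gives $\cx S^\lambda=w$.

Now let $r=s$. The domino tableaux are the shuffles of two fixed sequences of bead moves, one on each runner. If none has a square, then by the observation above they all have the same number of vertical dominoes. Again Corollary~\ref{cor:full} gives $\cx S^\lambda=w$.

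Suppose that some domino tableau has a square. Then $N_v$ and $N_{v+2}$ are non-zero for some $v$. Hence $L_{v+2}$ and $L_v$ are $\Lambda^{r-1}U$ and $\Lambda^rU$ in some order, and $E^3=E^\infty$. Multiplying the action of $S_w$ on both modules by the sign character exchanges these two isomorphism types, and preserves the relation $gy_i=y_{g(i)}g$. So we may assume that $L_{v+2}=\Lambda^{r-1}U$ and $L_v=\Lambda^rU$.

The map $y_w$ commutes with $S_{w-1}$ and determines the other $y_i$. By the branching rule, $\Hom_{S_{w-1}}(\Lambda^{r-1}U,\Lambda^rU)$ is one-dimensional. It is spanned by $e_w\wedge{-}$. Therefore
\[ d^2=\theta\delta \]
for a scalar $\theta$ that is independent of $a$.

If $\theta=0$, then $\dim H_a(\eps S^\lambda)=2^wN$ for every $a\in(\C^\times)^w$, contrary to Lemma~\ref{lemma:square}. So $\theta\ne0$. By Lemma~\ref{lemma:lefschetz} and Corollary~\ref{cor:reduce},
\[ V_w(S^\lambda)\cap(\C^\times)^w=\{a\in(\C^\times)^w:a_1+\cdots+a_w=0\}. \]
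This set has dimension $w-1$, and the rest of $V_w(S^\lambda)$ lies in the coordinate hyperplanes. Hence $\cx S^\lambda=w-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:blocks}]
Represent the core $(k,k-1,\ldots,1)$ by beads at all negative integers and at $1,3,\ldots,2k-1$. The last even bead is at $-2$, and the last odd bead is at $2k-1$.

(i) Let $k\ge w-1$, and let $\lambda$ be obtained from the core by $w_0$ moves of even beads and $w_1$ moves of odd beads. In any domino tableau of shape~$\lambda$, each even move starts at a position $x\le2w_0-4$, and each odd move starts at a position
\[ y\ge2k+1-2w_1\ge2w_0-1. \]
Thus $x+1$ is always occupied and $y+1$ is never occupied. So every domino tableau has exactly $w_0$ vertical dominoes, and Corollary~\ref{cor:full} applies.

(ii) Let $w=2r$ and $k\le2r-2$. Make even moves starting successively at $-2,0,\ldots,2r-4$, and odd moves starting successively at $2k-1,2k-3,\ldots,2k+1-2r$. The resulting partition $\lambda$ lies in the given block, and its $2$-quotient consists of $(r)$ and $(1^r)$.

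Since $2k-1\ge-1$ and $2k+1-2r\le2r-3$, some odd starting position is adjacent to an even starting position. There is a shuffle of the two sequences in which these moves are consecutive, and this domino tableau has a square. By Theorem~\ref{thm:rowcol}, $\cx S^\lambda=w-1$.

Finally, the beads and gaps of a $2\times2$ partition occur in adjacent pairs, so the two components of its $2$-quotient are equal. Hence $\lambda$ is not $2\times2$ when $r\ge2$.
\end{proof}

\section{An application to $2\times2$ partitions}\label{sec:application}

The following proposition adapts Hemmer's restriction argument from \cite{Hemmer}. It shows that the direction of the conjecture proved there remains true for $\He_n$.

\begin{proposition}\label{prop:hemmer}
If $\lambda$ is a $2\times2$ partition of weight $w$, then
\[ \cx S^\lambda\le1+\dim V_{w-2}(S^\lambda)\le w-1. \]
\end{proposition}

\begin{proof}
Colour the diagram as a chessboard, with the first box black. There are $w$ boxes of each colour, and every removable box is black. So each Specht factor in the restriction of $S^\lambda$ to $\He_{2w-1}$ has one more white box than black. Its $2$-core is therefore $(2,1)$, and its weight is $w-2$.

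As in the proof of Corollary~\ref{cor:reduce}, it follows that $V_{w-1}(S^\lambda)$ lies in the coordinate hyperplanes. Hence it has the same dimension as $V_{w-2}(S^\lambda)$. By Lemma~\ref{lemma:basic}(iii), it is the intersection of the cone $V_w(S^\lambda)$ with a hyperplane through the origin. This intersection lowers the dimension by at most one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:square}]
Let $X=S^{(4,4,4,4)}$. By Lemma~\ref{lemma:basic}(ii), we may compute $V_6(X)$ after restricting to $\He_{13}$. This restriction has a filtration whose factors are labelled by
\[ (4,4,4,1),\qquad(4,3,3,3),\qquad(4,4,3,2). \]
The first two partitions have $2$-core $(2,1)$ and weight $5$. The third is the partition constructed in the proof of Theorem~\ref{thm:blocks}(ii) for $k=1$ and $r=3$, so it has weight $6$ and complexity $5$. By Corollary~\ref{cor:reduce}, the variety $V_6$ of each factor has dimension at most $5$. Thus $\dim V_6(X)\le5$, and Proposition~\ref{prop:hemmer} gives $\cx X\le6$.
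\end{proof}

\end{document}
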